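\documentclass[12pt]{amsart}

\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Es}{E^\mathrm{s}}
\newcommand{\Eu}{E^\mathrm{u}}
\newcommand{\Ws}{W^\mathrm{s}}
\newcommand{\Wu}{W^\mathrm{u}}
\newcommand{\phu}{\ph^\mathrm{u}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The covering formula for equilibrium measures]{A short proof of the covering formula for SRB and equilibrium measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
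Climenhaga showed that the equilibrium measure of a H\"older potential on a basic set of a flow, and in particular the SRB measure of a hyperbolic attractor, is proportional to a Hausdorff-type measure built from thin slices of two-sided Bowen balls. We give a simpler proof, in which the measure of a slice is never estimated. The two measures need only be compared on flow-invariant sets, where slices can be traded for ordinary Bowen balls by counting time along orbits. The ergodic theorem then identifies them.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Hausdorff measure is obtained by covering a set with small balls, giving each ball a weight, and minimizing the total. Bowen \cite{Bow73b} and Pesin and Pitskel' \cite{PP84} carried this procedure into thermodynamic formalism, where it yields entropy and pressure as critical exponents. Climenhaga \cite{Cli24} found that for a hyperbolic flow it also yields the equilibrium measure, if one covers by two-sided Bowen balls that have been sliced thin in the flow direction.

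This paper gives a simpler proof of his result, built on one observation: \emph{an invariant measure can be identified with an ergodic one by comparing them on invariant sets, and for invariant sets it does not matter whether the Bowen balls have been sliced.}

The construction and the theorems belong to Climenhaga; see \S\ref{sec:lit}. Our proof differs from his in two ways:
\begin{itemize}
\item it needs no estimate, from above or below, for the measure of a slice, and no packing argument with slices;
\item it ends with Birkhoff's theorem, so we neither prove a Gibbs property for the new measure nor invoke uniqueness of Gibbs measures.
\end{itemize}

We state the SRB case first, leaving the standard definitions to \S\ref{sec:def}. Let $(f_t)_{t\in\RR}$ be a smooth flow on a compact Riemannian manifold $M$, with a basic set $\Lambda$. For $x,z\in\Lambda$ and $s,t\geq0$, the two-sided Bowen metric and its balls are
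\begin{gather*}
d_{s,t}(x,z)=\max_{-s\leq\tau\leq t}d(f_\tau x,f_\tau z),\\
B_{s,t}(x,\rho)=\{z\in\Lambda: d_{s,t}(x,z)<\rho\}.
\end{gather*}
When $x$ and $z$ are close, there is a unique small time $\beta(x,z)$ at which the flow carries a point of the local unstable leaf of $z$ onto the local stable leaf of $x$. By a \emph{slice} we mean a set
\begin{equation}\label{eqn:slice}
B^*_{s,t}(x,r)=\Big\{z\in B_{s,t}(x,r): |\beta(x,z)|<\frac r{s+t}\Big\}.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{Cli24}}]\label{thm:srb}
Suppose that $\Lambda$ is a hyperbolic attractor, with SRB measure $\mu$. To every sufficiently small $r>0$ there corresponds $c>0$ such that each Borel set $Z\subset\Lambda$ satisfies
\[
\mu(Z)=\lim_{T\to\infty}\inf_{\EEE}\sum_{(x,s,t)\in\EEE}\frac c{s+t}\det\big(Df_{s+t}|_{\Eu_{f_{-s}x}}\big)^{-1},
\]
where $\EEE$ ranges over the subsets of $\Lambda\times[T,\infty)^2$ whose slices $B^*_{s,t}(x,r)$ cover $Z$.
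\end{theorem}

This is a special case of Theorem \ref{thm:main}, which treats all basic sets and all H\"older potentials.

\subsection{Topological pressure and equilibrium measures}\label{sec:pressure}

The \emph{topological pressure} $P(\ph)$ of a continuous function $\ph\colon\Lambda\to\RR$ is the supremum of $h_\nu(f_1)+\int\ph\,d\nu$ over flow-invariant Borel probability measures $\nu$ on $\Lambda$. An \emph{equilibrium measure} is a maximizer. Put
\[
G(x,s,t)=\exp\int_{-s}^t\big(\ph(f_\tau x)-P(\ph)\big)\,d\tau.
\]
We use the following classical theorem.

\begin{theorem}\label{thm:gibbs}
A H\"older continuous function $\ph$ on a basic set $\Lambda$ has exactly one equilibrium measure $\mu$. This measure is ergodic, and it has the Gibbs property: there is $\rho_0>0$, and for each $\rho\in(0,\rho_0]$ a constant $Q(\rho)$, such that
\begin{equation}\label{eqn:gibbs}
Q(\rho)^{-1}G(x,s,t)\leq\mu(B_{s,t}(x,\rho))\leq Q(\rho)\,G(x,s,t)
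\end{equation}
for all $x\in\Lambda$ and $s,t\geq0$.
\end{theorem}

See \cite[Theorem 3.3]{BR75}, \cite{Fra77}, and \cite[Chapter 7]{FH19}; for the upper bound see also \cite[Proposition 4.21]{CT16}. The Gibbs property is usually stated with $s=0$. The form above follows by invariance, because $B_{s,t}(x,\rho)=f_sB_{0,s+t}(f_{-s}x,\rho)$.

Covering by slices with weights $G(x,s,t)/(s+t)$ produces an invariant Borel measure $m$. We identify it in three steps.
\begin{enumerate}[itemsep=.5ex]
\item \emph{Count time along an orbit}. An orbit crosses a slice in time $O(1/(s+t))$. Integrating this fact against $\mu$ gives $m(\Lambda)>0$. See Lemma \ref{lem:positive}.
\item \emph{Cover by translates}. A Bowen ball is covered by $O(s+t)$ translates of one slice, all of the same weight. Hence $m$ is finite and vanishes on invariant $\mu$-null sets. See Lemma \ref{lem:upper}.
\item \emph{Apply the ergodic theorem}. Time averages converge to $\mu$-averages $m$-almost everywhere, so $m=m(\Lambda)\mu$. See \S\ref{sec:finish}.
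\end{enumerate}

\subsection{History and related results}\label{sec:lit}

\subsubsection{Measures on leaves}

Hamenst\"adt \cite{Ham89} and Hasselblatt \cite{Has89} realized the leaf measures of the measure of maximal entropy as Hausdorff measures. General potentials were treated by Climenhaga, Pesin, and Zelerowicz for diffeomorphisms \cite{CPZ19,CPZ20}, by Climenhaga for flows \cite{Cli24}, and by Climenhaga and Day for shift spaces \cite{CD23}. We neither use nor reprove these leafwise results.

\subsubsection{The two-sided construction}

The only earlier proof of Theorems \ref{thm:srb} and \ref{thm:main} that we know is in \cite[\S4.6]{Cli24}. It first bounds the $\mu$-measure of a slice from both sides (Lemmas 4.8 and 4.9 there), using hyperbolic estimates that shorten the orders $s$ and $t$. Next it derives the Gibbs property for $m$ from a maximal separated family of slices, and finally it appeals to uniqueness of the invariant Gibbs measure. The packing step is delicate: $\beta$ is in general neither antisymmetric nor additive, so slices are not the balls of a metric. Here we pack only with balls of the metric $d_{T,T}$, and the total order $s+t$ is never changed.

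Several ingredients of our proof are borrowed. The argument that $m$ is an invariant Borel measure is that of \cite{Cli24}. Translates of a slice appear in \cite[Lemma 4.8]{Cli24}, where they serve to estimate its measure; we use them as the cover itself. Lemma \ref{lem:positive} is a variant of the mass distribution principle. Combining separated sets with Gibbs bounds goes back to Bowen \cite{Bow75}, and is used together with approximation by compact sets in \cite{Cli23}.

\subsubsection{Reliance on the literature}

Beyond basic measure theory and Birkhoff's theorem, we quote Theorem \ref{thm:gibbs} and the facts about invariant leaves and the geometric potential listed in \S\ref{sec:hyp}. All of these are also assumed in \cite{Cli24}. No result proved in that paper is used.

\subsection*{Outline of the paper}

Standard material is collected in \S\ref{sec:def}. The general theorem is stated in \S\ref{sec:results}, where Theorem \ref{thm:srb} is deduced from it, and it is proved in \S\ref{sec:pf}.

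\section{Background definitions}\label{sec:def}

\subsection{Hyperbolic sets}\label{sec:hyp}

\begin{definition}[Basic sets and attractors]
A compact invariant set $\Lambda$ without fixed points is \emph{hyperbolic} if $T_\Lambda M$ splits invariantly into the flow direction and bundles $\Es$ and $\Eu$ that are contracted at a uniform exponential rate in forward and backward time, respectively. It is a \emph{basic set} if it is also topologically transitive and locally maximal. A basic set is an \emph{attractor} if $\Lambda=\bigcap_{t\geq0}f_tU$ for an open set $U$ with $\overline{f_tU}\subset U$ for all $t>0$.
\end{definition}

We do not assume that the Riemannian metric is adapted. Let $V\geq1$ be an upper bound for the speed of the flow, so that
\begin{equation}\label{eqn:speed}
d_{s,t}(z,f_\tau z)\leq V|\tau|\quad\text{for all }z\in\Lambda,\ \tau\in\RR,\ s,t\geq0.
\end{equation}

The flow maps strong stable leaves to strong stable leaves, and likewise for unstable ones. Write $\Ws(x,\delta_0)$ and $\Wu(x,\delta_0)$ for the open balls of radius $\delta_0$ about $x$ in these leaves, in their intrinsic metrics. There are $\delta_0,\delta,\lambda\in(0,1)$ and $C_0\geq1$ with the following properties; see \cite[\S1]{Bow73a} or \cite[Chapter 6]{FH19}.
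\begin{enumerate}[label=(H\arabic*),itemsep=.5ex]
\item\label{H1} \emph{Contraction}. Let $x\in\Lambda$ and $t\geq0$. Then $d(f_tx,f_ty)\leq C_0\lambda^t$ for $y\in\Ws(x,\delta_0)$, and $d(f_{-t}x,f_{-t}y)\leq C_0\lambda^t$ for $y\in\Wu(x,\delta_0)$.
\item\label{H2} \emph{Local product structure}. For $x,z\in\Lambda$ with $d(x,z)<\delta$, exactly one pair $(y,\beta)$ satisfies
\[
y\in\Wu(z,\delta_0),\qquad|\beta|<\delta_0,\qquad f_\beta y\in\Ws(x,\delta_0).
\]
We write $y=[x,z]$ and $\beta=\beta(x,z)$. As $d(x,z)\to0$, we have $\beta(x,z)\to0$ uniformly.
\end{enumerate}

The \emph{geometric potential}
\[
\phu(x)=-\frac d{dt}\Big|_{t=0}\log\det(Df_t|_{\Eu_x})
\]
is H\"older continuous. On an attractor, $P(\phu)=0$ and the equilibrium measure of $\phu$ is the SRB measure; see \cite[\S\S4--5]{BR75} or \cite[\S7.4]{FH19}.

\subsection{Carath\'eodory measures}\label{sec:car}

Consider subsets $U_i$ of a metric space, with weights $w_i>0$, and index sets $\SSS_T$ that decrease as $T$ grows. Define
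\begin{equation}\label{eqn:car}
\begin{gathered}
m_T(Z)=\inf\Big\{\sum_{i\in\EEE}w_i:\EEE\subset\SSS_T,\ Z\subset\bigcup_{i\in\EEE}U_i\Big\},\\
m(Z)=\lim_{T\to\infty}m_T(Z).
\end{gathered}
\end{equation}
Only countable $\EEE$ matter, since the others have infinite total weight. Each $m_T$ is an outer measure, and so is their increasing limit $m$. If $\sup_{i\in\SSS_T}\diam U_i\to0$, then $m$ is additive on sets at positive distance from each other, because for large $T$ no $U_i$ with $i\in\SSS_T$ meets both. By Carath\'eodory's criterion \cite[2.3.2(9)]{Fed69}, $m$ is then a measure on the Borel sets.

\section{Main result}\label{sec:results}

Let $\Lambda$ be a basic set, let $\ph\colon\Lambda\to\RR$ be H\"older continuous, and let $\mu$ be its equilibrium measure. Fix $r>0$ with
\[
2r\leq\min(\delta,\rho_0),
\]
and abbreviate the slice \eqref{eqn:slice} to $B^*_{s,t}(x)$. Define $m_T$ and $m$ on $\Lambda$ by \eqref{eqn:car}, taking $\SSS_T=\Lambda\times[T,\infty)^2$ for $T\geq1$ and
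\[
U_{(x,s,t)}=B^*_{s,t}(x),\qquad w(x,s,t)=\frac{G(x,s,t)}{s+t}.
\]

\begin{theorem}[{\cite[Theorem 3.15]{Cli24}}]\label{thm:main}
On the Borel subsets of $\Lambda$, the function $m$ is a flow-invariant measure with $0<m(\Lambda)<\infty$, and $m=m(\Lambda)\mu$.
\end{theorem}

If $\Lambda$ is an attractor and $\ph=\phu$, then $\mu$ is the SRB measure and $P(\ph)=0$, so the chain rule gives $G(x,s,t)=\det(Df_{s+t}|_{\Eu_{f_{-s}x}})^{-1}$. Thus Theorem \ref{thm:srb} follows, with $c=1/m(\Lambda)$.

\section{Proofs}\label{sec:pf}

\subsection{The function $\beta$ along orbits}

\begin{lemma}\label{lem:beta}
Let $x,z\in\Lambda$ with $d(x,z)<\delta$, and put $\beta=\beta(x,z)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $d(x,f_\tau z)<\delta$ for all $\tau$ in an interval containing $0$, then $\beta(x,f_\tau z)=\beta-\tau$ on that interval.
\item If $s,t\geq1$ and $d_{s,t}(x,z)<\delta$, then $\beta(f_\tau x,f_\tau z)=\beta$ for all $\tau\in[-s,t]$, and
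\begin{equation}\label{eqn:shrink}
d(x,f_\beta z)\leq2C_0\lambda^{\min(s,t)-1}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y=[x,z]$. For small $\sigma$ and $\tau$, the pair $(f_\tau y,\beta+\sigma-\tau)$ satisfies the three conditions of \ref{H2} for the points $f_\sigma x$ and $f_\tau z$, because the balls and the time interval there are open. So by uniqueness,
\begin{equation}\label{eqn:local}
[f_\sigma x,f_\tau z]=f_\tau y,\qquad\beta(f_\sigma x,f_\tau z)=\beta+\sigma-\tau.
\end{equation}
The same reasoning applies near every point of the open set $\{(\sigma,\tau):d(f_\sigma x,f_\tau z)<\delta\}$. Hence \eqref{eqn:local} persists along any segment in this set that contains $(0,0)$. Taking $\sigma=0$ gives (a), and taking $\sigma=\tau$ gives the first part of (b).

At $\sigma=\tau=t$ and $\sigma=\tau=-s$, \eqref{eqn:local} shows that $f_ty\in\Wu(f_tz,\delta_0)$ and $f_{\beta-s}y\in\Ws(f_{-s}x,\delta_0)$. By \ref{H1}, we get $d(f_\beta y,f_\beta z)\leq C_0\lambda^{t-\beta}$ and $d(x,f_\beta y)\leq C_0\lambda^s$. Adding these gives \eqref{eqn:shrink}.
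\end{proof}

Two consequences are immediate. First, by \eqref{eqn:speed} and \eqref{eqn:shrink}, for $s,t\geq T$ every point of $B^*_{s,t}(x)$ is within $Vr/(2T)+2C_0\lambda^{T-1}$ of $x$. So \emph{$m$ is a Borel measure}, by \S\ref{sec:car}.

Second, Lemma \ref{lem:beta}(b) shows that a translate of a slice is a slice of the same weight: if $s,t,s+\tau,t-\tau\geq1$, then
\begin{equation}\label{eqn:translate}
\begin{gathered}
f_\tau B^*_{s,t}(x)=B^*_{s+\tau,t-\tau}(f_\tau x),\\
w(f_\tau x,s+\tau,t-\tau)=w(x,s,t).
\end{gathered}
\end{equation}
Therefore $m_{T-|\tau|}(f_\tau Z)\leq m_T(Z)$ for large $T$, and $m(f_\tau Z)\leq m(Z)$. Since this holds for all $\tau$ and $Z$, \emph{$m$ is flow-invariant}.

\subsection{Counting time along an orbit}

\begin{lemma}\label{lem:positive}
We have $m(\Lambda)>0$.
\end{lemma}

\begin{proof}
Let $\EEE\subset\SSS_1$ be a countable family whose slices cover $\Lambda$, and fix $z\in\Lambda$. Suppose that the orbit segment $\{f_\tau z:0\leq\tau\leq r/V\}$ meets $B^*_{s,t}(x)$. By \eqref{eqn:speed} the whole segment, including $z$, lies in $B_{s,t}(x,2r)$. By Lemma \ref{lem:beta}(a), the times at which it is in the slice satisfy $|\beta(x,z)-\tau|<r/(s+t)$, so they lie in an interval of length $2r/(s+t)$. The segment is always in some slice, and thus
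\[
\frac rV\leq\sum_{(x,s,t)\in\EEE}\frac{2r}{s+t}\,\one_{B_{s,t}(x,2r)}(z).
\]
Integrating over $z$ with respect to $\mu$ and using \eqref{eqn:gibbs}, we obtain $1\leq2VQ(2r)\sum_{\EEE}w(x,s,t)$. Hence $m(\Lambda)\geq(2VQ(2r))^{-1}$.
\end{proof}

\subsection{Covering by translates}

Write $f_{[-1,1]}K=\bigcup_{|\tau|\leq1}f_\tau K$.

\begin{lemma}\label{lem:upper}
There is $C<\infty$ such that $m(K)\leq C\mu(f_{[-1,1]}K)$ for every compact $K\subset\Lambda$.
\end{lemma}

\begin{proof}
By \ref{H2}, we can choose $\rho\in(0,r/2]$ such that $d(x,z)<\rho$ implies $|\beta(x,z)|\leq r/(2V)$. Let $T\geq2$ and $\eps=r/(2T)$.

Given $z\in B_{T,T}(x,\rho)$, round $\beta(x,z)$ towards zero to an integer multiple $k\eps$ of $\eps$; then $|k|\leq T$. For $|\tau|\leq r/(2V)$, the point $f_\tau z$ stays in $B_{T,T}(x,r)$ by \eqref{eqn:speed}. So Lemma \ref{lem:beta}(a) gives $|\beta(x,f_{k\eps}z)|<\eps$, that is, $f_{k\eps}z\in B^*_{T,T}(x)$. We have shown that
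\[
B_{T,T}(x,\rho)\subset\bigcup_{|k|\leq T}f_{k\eps}B^*_{T,T}(x).
\]
There are at most $2T+1$ sets on the right. By \eqref{eqn:translate}, each is a slice of weight $G(x,T,T)/(2T)$ with both orders at least $T-1$. With $C=2Q(\rho/2)$, it follows from \eqref{eqn:gibbs} that
\begin{equation}\label{eqn:one-ball}
m_{T-1}(B_{T,T}(x,\rho))\leq2G(x,T,T)\leq C\mu(B_{T,T}(x,\rho/2)).
\end{equation}

Now take a maximal subset of $K$ whose points are at least $\rho$ apart in the metric $d_{T,T}$. It is finite, the $\rho$-balls about its points cover $K$, and the $\rho/2$-balls are disjoint. Summing \eqref{eqn:one-ball} over this set gives
\[
m_{T-1}(K)\leq C\mu(K_T),\quad\text{where }K_T=\bigcup_{x\in K}B_{T,T}(x,\rho/2).
\]
The open sets $K_T$ decrease with $T$. If $z$ lies in all of them, then by \eqref{eqn:shrink} the compact arc $f_{[-1,1]}z$ comes arbitrarily close to $K$, and so meets it. Thus $\bigcap_TK_T\subset f_{[-1,1]}K$, and letting $T\to\infty$ proves the lemma.
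\end{proof}

\subsection{The ergodic theorem: proof of Theorem \ref{thm:main}}\label{sec:finish}

Lemma \ref{lem:positive} and Lemma \ref{lem:upper} with $K=\Lambda$ give $0<m(\Lambda)<\infty$. Fix a Borel set $Z\subset\Lambda$, and let $A$ be the set of $z\in\Lambda$ at which the averages
\[
a_n(z)=\frac1n\int_0^n\one_Z(f_\tau z)\,d\tau
\]
do not converge to $\mu(Z)$. This set is Borel and flow-invariant, and $\mu(A)=0$ by Birkhoff's theorem, since $\mu$ is ergodic. Every compact $K\subset A$ has $f_{[-1,1]}K\subset A$, so $m(K)=0$ by Lemma \ref{lem:upper}. A finite Borel measure on $\Lambda$ is inner regular, and therefore $m(A)=0$. Invariance of $m$ and bounded convergence now give
\[
m(Z)=\int a_n\,dm\xrightarrow[n\to\infty]{}m(\Lambda)\,\mu(Z),
\]
which proves the theorem. \qed

\begin{remark}
One may replace both $r/(s+t)$ in \eqref{eqn:slice} and $1/(s+t)$ in the weight by $\zeta(s+t)$, where $\zeta$ is any positive function tending to $0$ at infinity. In Lemma \ref{lem:positive} the crossing time becomes $2\zeta(s+t)$. In Lemma \ref{lem:upper} one takes $\eps=\zeta(2T)$ and $|k|\leq r/(2V\eps)$, so that the translates have total weight at most $(r/V+\eps)G(x,T,T)$. The rest is unchanged. In particular, the condition $\liminf_{T\to\infty}\zeta(T+\eta)/\zeta(T)>0$ imposed in \cite[Remark 3.17]{Cli24} is unnecessary.
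\end{remark}

\end{document}
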